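\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\newcommand\Z{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fz{\mathfrak{z}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vd}{vdim}

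\title{On trapezoids and the Lie exponent of matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take three submanifolds of $\GL_n(\R)$ with the triple product property. How large can their average dimension be? An easy argument bounds it by $n^2/2$, and an example of Cohn and Umans attains $n^2/2-n/2$. The linear term governs the \emph{Lie exponent}, a continuous model of the exponent $\omega$ of matrix multiplication. Blasiak, Cohn, Grochow, Pratt, and Umans posed the challenge of bringing this quantity down to $2$, or even below $3$.

We show that for reductive groups this is impossible. The answer to the question above is $n^2/2-(n+2)/6$ for $n\ge2$, and every nonabelian reductive Lie group of rank $r$ has Lie exponent exactly $3r/(r-1)$. The same proof shows that algebraic constructions of bounded complexity give no bound on $\omega$ in a fixed direct product of Chevalley groups over finite fields of large characteristic. Our starting point is Pratt's relaxation of the triple product property to a forbidden subhypergraph condition.
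\end{abstract}

\section{Introduction}

Let $\omega$ be the infimum of those $\tau$ for which $n\times n$ matrices can be multiplied in $O(n^\tau)$ arithmetic operations. A recent preprint \cite{OAI} proves that $\omega\le 9/4$ over $\C$, and the central question is whether $\omega=2$.

Cohn and Umans \cite{CU} proposed to bound $\omega$ by embedding matrix multiplication in a group $G$. Subsets $S,T,U\subseteq G$ have the \emph{triple product property} (TPP) if
\[
s's^{-1}\,t't^{-1}\,u'u^{-1}=1\quad\Longrightarrow\quad s=s',\ t=t',\ u=u'
\]
for all $s,s'\in S$, $t,t'\in T$ and $u,u'\in U$. If $G$ is finite with character degrees $d_j$, then $(|S||T||U|)^{\omega/3}\le\sum_j d_j^\omega$. Several families are known to be unable to give $\omega=2$ in this way. They include abelian groups of bounded exponent, even if many triples are used simultaneously \cite{cap}, and finite groups of Lie type \cite{matrix}.

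Pratt \cite{Pratt} suggested a way to look for further barriers. Let $X_G$ be the tripartite hypergraph on three copies of $G$ whose hyperedges, or \emph{triangles}, are the solutions of $abc=1$. A TPP triple gives an induced subhypergraph of $X_G$ with $|S||T||U|$ triangles. Pratt keeps only one feature of it, the absence of certain small configurations that he calls equilateral trapezoids. A double count shows that an induced subhypergraph without them has at most $|G|^{3/2}$ triangles, and the removal lemma improves this to $o(|G|^{3/2})$.

In this paper we apply this relaxation to Lie groups, which \cite{Pratt} does not consider. In reductive groups it turns out to lose nothing, and it leads to an exact solution of the following problem.

\subsection{The Lie exponent problem}

Lie groups have long served as a testing ground for the group-theoretic approach, with dimension standing in for the logarithm of cardinality. If three submanifolds of $G$ have the TPP, then any two of their dimensions sum to at most $\dim G$, so their average dimension is at most $(\dim G)/2$. The upper unitriangular, lower unitriangular, and orthogonal subgroups of $\SL_n(\R)$ come within $O(n)$ of this \cite[Theorem 6.1]{CU}. To measure how close one must come, Blasiak, Cohn, Grochow, Pratt, and Umans made the following definition. Submanifolds are smooth, dimensions are real, and the rank of a group is the dimension of a Cartan subalgebra.

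\begin{definition}[{\cite[Definition 4.1]{matrix}}]\label{def:exp}
Let $G$ be a Lie group of dimension $d>0$ and rank $r$. Its \emph{Lie exponent} $\omega(G)$ is the infimum of
\[
\frac{r}{(\dim M_1+\dim M_2+\dim M_3)/3-(d-r)/2}
\]
over all TPP triples of submanifolds for which the denominator is positive. If there are none, then $\omega(G)=\infty$.
\end{definition}

This is the bound on $\omega$ that would result if the construction could be imitated over large finite fields. The definition is intended mainly for \emph{reductive} groups, meaning those whose Lie algebra is the direct sum of a semisimple and an abelian one. (It degenerates for nilpotent groups; see Remark~\ref{rem:general}.) Reaching exponent $2$ is described in \cite{matrix} as a key challenge on the way to $\omega=2$, and beating $3$ is left open there too.

\begin{question}[\cite{matrix}]\label{q:main}
Are there reductive groups whose Lie exponents tend to $2$? Is there even one whose Lie exponent is less than $3$?
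\end{question}

It is shown in \cite[Section 4]{matrix} that $\omega(G)>2$ always, that $\omega(G)=3$ for abelian $G$, and that $G=\SL_n(\R)^\ell$ has $\omega(G)\le 3r/(r-n)$ when $\ell,n>1$. The same paper rules out subvarieties over an algebraically closed field \cite[Theorem 4.7]{matrix}. That argument fails over $\R$, where one equation such as $\sum x_i^2=0$ can cut out a point.

We answer both parts of Question~\ref{q:main} in the negative. Below, a Lie group is called nonabelian if its Lie algebra is.

\begin{theorem}\label{thm:main}
Let $G$ be a nonabelian reductive Lie group of dimension $d$ and rank $r$. The maximum of $\dim M_1+\dim M_2+\dim M_3$ over TPP triples of submanifolds of $G$ is
\[
\frac{3d-r}{2}-1.
\]
Consequently $\omega(G)=3r/(r-1)$, which is read as $\infty$ when $r=1$.
\end{theorem}

In particular $\omega\le\omega(G)$ for every reductive $G$, which is the reductive case of \cite[Question 4.2]{matrix}. The theorem also bears on the later paper \cite{infinite}, which extracts actual algorithms from Lie groups. One route to $\omega=2$ proposed there requires raising the dimensions of a TPP triple in a classical group from $(\dim G)/2-\Theta(n)$ to $(\dim G)/2-o(n)$. Since $\GL_n(\R)$ and $\mathrm U_n$ have rank $n$ and $\GL_n(\C)$ has rank $2n$, no such triple exists.

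\begin{corollary}
Let $n\ge2$ and let $G$ be $\GL_n(\R)$, $\GL_n(\C)$, or $\mathrm U_n$. Every TPP triple of submanifolds of $G$ has average dimension at most $(\dim G)/2-(n+2)/6$.
\end{corollary}

The framework of \cite{infinite} also allows arbitrary finite subsets of these groups, and we do not rule those out.

Our second result concerns finite groups. The barrier of \cite{matrix} for groups of Lie type rests on quasirandomness, and its authors point out that direct products escape it. We close this gap for algebraic constructions, including those that use the \emph{simultaneous} triple product property (STPP) of \cite{CKSU}. Precise definitions are in Sections~\ref{sec:bg} and~\ref{sec:finite}.

\begin{theorem}\label{thm:finite}
Let $\mathbf G$ be a direct product of Chevalley groups, such as $\SL_n^\ell$, of total dimension $d$ and rank $r$. For every $D$ there are $C$ and $p_0$ such that the following holds. If $\F_q$ has characteristic at least $p_0$, then every STPP construction of complexity at most $D$ in $\mathbf G(\F_q)$ satisfies
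\[
\sum_i|S_i||T_i||U_i|\le C\,q^{(3d-r)/2-1},
\]
and the resulting inequality \eqref{eq:cksu} excludes no value of $\omega$ in $[2,3]$.
\end{theorem}

\subsection{Paper overview}

Section~\ref{sec:bg} recalls Pratt's relaxation and the facts about Lie groups that we need. In Section~\ref{sec:trap} we define $\vd(G)$, the largest dimension of a trapezoid-free family of triangles, and bound it for every Lie group (Theorem~\ref{thm:vd}). There are two cases. If the three vertex sets meet the equation $abc=1$ transversally, Pratt's double count already gives a stronger bound than we need. If they do not, a covector witnesses the tangency. Holding this covector fixed confines the triangles to cosets of a smaller group, and we use induction.

The relaxation is what makes this induction possible. The triangles with a given covector need not form a product $S\times T\times U$, so the TPP is lost, whereas a forbidden subhypergraph stays forbidden.

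In Section~\ref{sec:app} we give a matching construction (Proposition~\ref{prop:construct}) and deduce Theorems~\ref{thm:main} and~\ref{thm:finite}.

\section{Background}\label{sec:bg}

\begin{definition}[\cite{CKSU}]\label{def:stpp}
Subsets $S_i,T_i,U_i$ of a group, with $i$ in any index set, satisfy the STPP if
\[
(s^{-1}t)(t'^{-1}u)(u'^{-1}s')=1\quad\Longrightarrow\quad i=j=k,\ s=s',\ t=t',\ u=u'
\]
whenever $(s,t)\in S_i\times T_i$, $(t',u)\in T_j\times U_j$ and $(u',s')\in U_k\times S_k$.
\end{definition}

For a single triple this is the TPP. In a finite group with character degrees $d_j$, the STPP implies \cite[Theorem 5.5]{CKSU} that
\begin{equation}\label{eq:cksu}
\sum_i(|S_i||T_i||U_i|)^{\omega/3}\le\sum_j d_j^\omega .
\end{equation}

Pratt's equilateral trapezoid-freeness \cite[Definition 3.2]{Pratt} consists of three symmetric conditions. We need only one of them.

\begin{definition}
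A triple $(A_1,A_2,A_3)$ of subsets of a group is \emph{trapezoid-free} if, for each $a'\in A_1$ and $b'\in A_2$, at most one $(a,b,c)\in A_1\times A_2\times A_3$ satisfies $a'bc=ab'c=1$.
\end{definition}

This property passes to subsets of the $A_i$. It is also preserved by the translations
\begin{equation}\label{eq:translate}
(A_1,A_2,A_3)\mapsto(A_1g^{-1},\ gA_2g'^{-1},\ g'A_3),
\end{equation}
which do not change the products $abc$. The next fact is essentially \cite[Proposition 3.3]{Pratt}. We include the proof because our sets may be infinite.

\begin{proposition}\label{prop:stpp}
Let nonempty sets $S_i,T_i,U_i$ satisfy the STPP. Then the maps $(i,s,t)\mapsto s^{-1}t$, $(i,t,u)\mapsto t^{-1}u$ and $(i,u,s)\mapsto u^{-1}s$ are injective, and their images form a trapezoid-free triple.
\end{proposition}
\begin{proof}
Suppose that $(i,s,t)$ and $(j,s',t')$ have the same image, and pick $u\in U_j$. Then $(s^{-1}t)(t'^{-1}u)(u^{-1}s')=1$, so $(i,s,t)=(j,s',t')$. The other two maps are injective by cyclic symmetry.

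Now let $a'$ be the image of $(i,s,t)$ and $b'$ the image of $(j,t',u')$. If $a'bc=1$, then $c=u^{-1}s$ for some $u\in U_i$. If $ab'c=1$, then $c=u'^{-1}s'$ for some $s'\in S_j$. By injectivity, the two equations together force $c=u'^{-1}s$, and $c$ determines $a$ and $b$.
\end{proof}

\subsection{Lie groups and coadjoint orbits}

To treat both of our theorems at once, we work over a field $\K$ which is either $\R$ or a Laurent series field $F((t))$ of characteristic zero. \emph{Smooth} means $C^\infty$ in the first case and analytic in the second. Manifolds are nonempty and of pure dimension. A reader interested only in Theorem~\ref{thm:main} may take $\K=\R$.

Let $G$ be a Lie group over $\K$ with Lie algebra $\fg$. The following facts are standard in both settings; see \cite[Part II]{Serre} and \cite[Chapter III]{Bourbaki}.

\begin{enumerate}
\item[(F1)] A smooth map has constant rank on some nonempty open set. On a smaller one, it is a submersion onto an embedded submanifold. In particular, if there is an injective smooth map $M\to N$, then $\dim M\le\dim N$.
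\item[(F2)] For a smooth map $a:M\to G$, the $\fg$-valued $1$-form $\theta=\dd a\,a^{-1}$ satisfies
\[
\dd\theta(v,w)=[\theta(v),\theta(w)],\qquad \dd(\Ad a)(v)=\ad(\theta(v))\circ\Ad a .
\]
\item[(F3)] Each subalgebra $\fh\subseteq\fg$ is the Lie algebra of an immersed Lie subgroup $H$. If $a:M\to G$ is smooth, $a(o)=1$, and $\dd a\,a^{-1}$ takes values in $\fh$, then $a$ maps a neighborhood of $o$ smoothly into $H$.
\end{enumerate}

To \emph{shrink} a manifold is to replace it by a nonempty open subset.

Each $\xi\in\fg^*$ defines an alternating form $B_\xi(X,Y)=\ip{\xi}{[X,Y]}$ on $\fg$, the Kirillov form. Its radical is a subalgebra, by the Jacobi identity. We set
\[
\rho(\fg)=\tfrac12\max_{\xi\in\fg^*}\operatorname{rank}B_\xi .
\]
This is half the largest dimension of a coadjoint orbit. It vanishes only when $\fg$ is abelian. As half the generic rank of a matrix of linear forms, it is unchanged by extending the field.

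\begin{proposition}\label{prop:reductive}
If $\fg\ne0$ is a real reductive Lie algebra of dimension $d$ and rank $r$, then $\rho(\fg)=(d-r)/2$. Moreover, for some $\xi\neq0$ the restriction of $B_\xi$ to $\ker\xi$ has rank $d-r$.
\end{proposition}
\begin{proof}
Fix a nondegenerate invariant symmetric form $\beta$ on $\fg$ and write $\xi=\beta(Z,\cdot)$. Then $B_\xi(X,Y)=\beta([Z,X],Y)$, so the radical of $B_\xi$ is the centralizer of $Z$. This has dimension at least $r$, with equality on the dense open set of regular elements. Choose a regular $Z$ with $\beta(Z,Z)\ne0$. Then $\fg=\R Z\oplus\ker\xi$ with $Z$ in the radical, so restricting to $\ker\xi$ does not lower the rank.
\end{proof}

The following is a form of Vinberg's inequality (see \cite{Panyushev}).

\begin{proposition}\label{prop:vinberg}
If $B_\xi$ has rank $2k$ and $\fh$ is a subalgebra of its radical, then $\rho(\fg)\ge k+\rho(\fh)$.
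\end{proposition}
\begin{proof}
Let $W$ be a complement to the radical. Choose $\eta\in\fg^*$ and a subspace $W'\subseteq\fh$ of dimension $2\rho(\fh)$ on which $B_\eta$ is nondegenerate. As a polynomial in $\lambda$, the Gram determinant of $B_{\xi+\lambda\eta}$ on $W\oplus W'$ is
\[
\lambda^{\dim W'}\bigl(\det B_\xi|_W\cdot\det B_\eta|_{W'}+O(\lambda)\bigr).
\]
It is therefore nonzero for some $\lambda\in\K$.
\end{proof}

\section{Trapezoid-freeness in Lie groups}\label{sec:trap}

Throughout this section $G$ is a Lie group of dimension $d$ over $\K$. The following is the analogue for dimension of the quantity $\mathrm{val}(G)$ of \cite{Pratt}.

\begin{definition}
A \emph{family of triangles} in $G$ is a manifold $\Delta$ together with an injective smooth map $a=(a_1,a_2,a_3):\Delta\to G^3$ satisfying $a_1a_2a_3=1$. The family is \emph{trapezoid-free} if the triple $(a_1(\Delta),a_2(\Delta),a_3(\Delta))$ is. We write $\vd(G)$ for the largest dimension of a trapezoid-free family.
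\end{definition}

Note that the condition constrains all triangles induced by the three vertex sets, including those outside $\Delta$. By Proposition~\ref{prop:stpp}, a TPP triple of submanifolds gives the trapezoid-free family $(s,t,u)\mapsto(s^{-1}t,t^{-1}u,u^{-1}s)$. Hence
\begin{equation}\label{eq:tppvd}
\dim M_1+\dim M_2+\dim M_3\le\vd(G).
\end{equation}
Our goal in this section is the following bound.

\begin{theorem}\label{thm:vd}
For every Lie group, $\vd(G)\le\max\{d,\ d+\rho(\fg)-1\}$.
\end{theorem}

We first translate the double count of \cite[Proposition 3.1]{Pratt}.

\begin{proposition}\label{prop:count}
Let $\Delta$ be a trapezoid-free family, and let $A_i\subseteq G$ be embedded submanifolds containing $a_i(\Delta)$. Then $2\dim\Delta\le\dim A_1+\dim A_2+\dim A_3$.
\end{proposition}
\begin{proof}
Shrink $\Delta$ so that $a_3$ is a submersion onto a submanifold of $A_3$. Then
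\[
P=\{(x,y)\in\Delta^2:a_3(x)=a_3(y)\}
\]
is a manifold of dimension at least $2\dim\Delta-\dim A_3$. Map $(x,y)\in P$ to $(a',b')=(a_1(x),a_2(y))$. The triple $(a,b,c)=(a_1(y),a_2(x),a_3(x))$ solves $a'bc=ab'c=1$, so it is determined by $(a',b')$, and hence so are $x$ and $y$. Thus $P$ injects smoothly into $A_1\times A_2$, and (F1) gives the claim.
\end{proof}

This only shows that $\vd(G)\le3d/2$. To do better, call a family \emph{regular} if each $a_i$ is a submersion onto an embedded submanifold $A_i$. Every family can be shrunk to a regular one, and further shrinking keeps it regular. For a regular family, let
\[
\pi:A_1\times A_2\times A_3\to G
\]
be the product map. We call the family \emph{transversal} if $\dd\pi$ is surjective at $a(x)$ for some $x\in\Delta$.

\begin{proposition}\label{prop:transversal}
A transversal trapezoid-free family has dimension at most $d$.
\end{proposition}
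\begin{proof}
Let $\Delta'$ be the set of points of $\pi^{-1}(1)$ at which $\dd\pi$ is surjective. This is a manifold of dimension $m'=\sum_i\dim A_i-d$. An open subset of $\Delta$ injects smoothly into it, so $\dim\Delta\le m'$. The vertex sets of $\Delta'$ lie in $A_1,A_2,A_3$, so $\Delta'$ is itself a trapezoid-free family. Proposition~\ref{prop:count} gives $2m'\le m'+d$.
\end{proof}

\subsection{Passing to a smaller group}

In the remaining case we study a kind of Gauss map. For $G=\R^d$, the mechanism is the classical fact that a Gauss map of constant rank has flat fibers.

\begin{proposition}\label{prop:reduce}
Let $\Delta$ be a regular trapezoid-free family which is not transversal. Then there is a Lie group $H$ with $\dim H<d$ whose Lie algebra $\fh$ satisfies
\[
\dim\Delta-d-\rho(\fg)\le\vd(H)-\dim H-\rho(\fh)-1 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the covector.} Shrink $\Delta$ so that $\dd\pi$ has constant rank along $a(\Delta)$. The annihilators of its images then form a vector bundle of positive rank. After shrinking again, this bundle has a nowhere vanishing smooth section $\zeta:\Delta\to\fg^*$. Let
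\[
\widetilde\Delta=\Delta\times\K^\times,\qquad \xi(x,\lambda)=\lambda\zeta(x),
\]
and regard the $a_i$ as functions on $\widetilde\Delta$. Put
\[
g_1=1,\quad g_2=a_1,\quad g_3=a_1a_2,\qquad \theta_i=\dd a_i\,a_i^{-1},\qquad \xi_i=\xi\circ\Ad g_i .
\]
At a triangle, $\dd\pi$ sends a vector $\dot a_i$ tangent to the $i$th factor to $\Ad(g_i)(\dot a_ia_i^{-1})$. Since $\xi$ annihilates all such vectors, each of the $1$-forms $\ip{\xi_i}{\theta_i}$ vanishes identically on $\widetilde\Delta$.

For a tangent vector $v$ to $\widetilde\Delta$, define
\[
X_i(v)=\Ad(g_i)\theta_i(v)\in\fg,\qquad e_i(v)=\dd\xi_i(v)\circ\Ad(g_i)^{-1}\in\fg^* .
\]
In particular $e_1=\dd\xi$. Write $B=B_\xi$. Taking the exterior derivative of $\ip{\xi_i}{\theta_i}=0$ and using (F2), we get
\begin{equation}\label{eq:one}
\ip{e_i(v)}{X_i(w)}-\ip{e_i(w)}{X_i(v)}+B(X_i(v),X_i(w))=0 .
\end{equation}
For $i=1,2$ we have $\xi_{i+1}=\xi_i\circ\Ad a_i$, so $\dd\xi_{i+1}=(\dd\xi_i+\xi_i\circ\ad\theta_i)\circ\Ad a_i$. Composing with $\Ad(g_{i+1})^{-1}=\Ad(a_i)^{-1}\Ad(g_i)^{-1}$ gives
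\begin{equation}\label{eq:two}
e_{i+1}(v)=e_i(v)+B(X_i(v),\cdot)\qquad(i=1,2).
\end{equation}

\emph{Step 2: the subalgebra.} Shrink $\widetilde\Delta$ so that $B$ has constant rank $2k$ and so that
\[
\mu=(\xi_1,\xi_2,\xi_3):\widetilde\Delta\to(\fg^*)^3
\]
is a submersion onto a submanifold $\Xi$. At each point $y\in\widetilde\Delta$, let $\fz$ be the radical of $B$ and let
\[
\fh=\{Z\in\fz:\ip{e_1(v)}{Z}=0\text{ for all }v\in T_y\widetilde\Delta\}.
\]
By \eqref{eq:two}, the covectors $e_1(v),e_2(v),e_3(v)$ agree on $\fz$, so any of them could be used in this definition. The image of $e_1$ is the first projection of $T_{\mu(y)}\Xi$. Hence $\fh$ \emph{depends only on $\mu(y)$}. Also $e_1(\lambda\,\partial/\partial\lambda)=\xi\ne0$, so $\fh\subseteq\ker\xi$ and $\dim\fh<d$.

We check that $\fh$ is a subalgebra by the argument of Duflo and Vergne \cite{DV}. Since $B$ has constant rank, any two elements of $\fz$ at $y$ extend to smooth local sections $Z,Z'$ of the bundle of radicals. Differentiate the identity $\ip{\xi}{[Z,Z']}=0$ along $v$:
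\[
\ip{e_1(v)}{[Z,Z']}+B(\dd Z(v),Z')+B(Z,\dd Z'(v))=0 .
\]
The last two terms vanish. As $\fz$ is a subalgebra, we conclude that $[\fz,\fz]\subseteq\fh\subseteq\fz$.

Fix a point $o\in\widetilde\Delta$. From now on $\fz$ and $\fh$ are taken at $o$, and $H$ is a subgroup given by (F3). Put $p=\dim\fz-\dim\fh$, so that
\begin{equation}\label{eq:dim}
d=2k+p+\dim H .
\end{equation}

\emph{Step 3: $\dim\Xi\le p+3k$.} The linear map $v\mapsto e_1(v)|_{\fz}$ on $T_o\widetilde\Delta$ has rank $p$. Let $V$ be its kernel. For $v\in V$, each $e_i(v)$ vanishes on $\fz$, so $e_i(v)=B(Y_i(v),\cdot)$ for a unique $Y_i(v)\in\fg/\fz$. For $i=1,2$, equation \eqref{eq:two} says that $Y_{i+1}(v)=Y_i(v)+X_i(v)$ modulo $\fz$. Hence, for $v,w\in V$,
\begin{align*}
&B(Y_{i+1}(v),Y_{i+1}(w))-B(Y_i(v),Y_i(w))\\
&\qquad=B(Y_i(v),X_i(w))-B(Y_i(w),X_i(v))+B(X_i(v),X_i(w)),
\end{align*}
and this is zero by \eqref{eq:one}. So $B(Y_i(v),Y_i(w))$ is the same for $i=1,2,3$.

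It follows that the image of $(Y_1,Y_2,Y_3):V\to(\fg/\fz)^3$ is totally isotropic for $B\oplus B\oplus(-2B)$. This form is nondegenerate on a space of dimension $6k$, so the image has dimension at most $3k$. The kernel of $(Y_1,Y_2,Y_3)$ is $\bigcap_i\ker e_i=\ker\dd\mu$. Thus $\dd\mu$ has rank at most $p+3k$.

\emph{Step 4: the fiber $\Phi=\mu^{-1}(\mu(o))$ has dimension at most $\vd(H)$.} By Step 2, the spaces $\fz$ and $\fh$ are the same at all points of $\Phi$. Let $v$ be tangent to $\Phi$ at any point, and let $i\in\{1,2\}$. Then $e_1(v)=e_2(v)=e_3(v)=0$, so $X_i(v)\in\fz$ by \eqref{eq:two}. Now \eqref{eq:one} reduces to $\ip{e_i(w)}{X_i(v)}=0$ for every $w$ tangent to $\widetilde\Delta$ at that point. Hence $X_i(v)\in\fh$.

Let $g=g_2(o)$ and $g'=g_3(o)$, and define maps $\Phi\to G$ by
\[
b_1=a_1g^{-1},\qquad b_2=ga_2g'^{-1},\qquad b_3=g'a_3 .
\]
They satisfy $b_i(o)=1$ and $b_1b_2b_3=1$. The form $\dd b_1\,b_1^{-1}=X_1$ takes values in $\fh$, so by (F3), $b_1$ maps a neighborhood of $o$ in $\Phi$ smoothly into $H$. On that neighborhood
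\[
\dd b_2\,b_2^{-1}=\Ad(g)\theta_2=\Ad(b_1)^{-1}X_2
\]
also takes values in $\fh$. So $b_2$ and $b_3=(b_1b_2)^{-1}$ also map smoothly into $H$ near $o$.

The projection $\Phi\to\Delta$ is injective, because $\lambda\zeta(x)$ is constant on $\Phi$ and $\zeta(x)\ne0$. Therefore $(b_1,b_2,b_3)$ makes a neighborhood of $o$ in $\Phi$ into a family of triangles in $H$. Its vertex sets are subsets of a translate \eqref{eq:translate} of $(A_1,A_2,A_3)$, so it is trapezoid-free.

\emph{Step 5: conclusion.} By Steps 3 and 4 and \eqref{eq:dim},
\[
\dim\Delta+1=\dim\Xi+\dim\Phi\le p+3k+\vd(H)=d+k+\vd(H)-\dim H .
\]
Finally, $k\le\rho(\fg)-\rho(\fh)$ by Proposition~\ref{prop:vinberg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vd}]
We use induction on $d$. Take a trapezoid-free family $\Delta$ and shrink it to a regular one. If it is transversal, as it must be when $d=0$, then $\dim\Delta\le d$ by Proposition~\ref{prop:transversal}. Otherwise take $H$ from Proposition~\ref{prop:reduce}. The induction hypothesis implies $\vd(H)\le\dim H+\rho(\fh)$, and so $\dim\Delta\le d+\rho(\fg)-1$.
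\end{proof}

\begin{remark}
The triple $(\{1\},G,G)$ shows that $\vd(G)\ge d$, so $\vd(\R^d)=d$. This is the smooth counterpart of the bound $\mathrm{val}(\Z_n)\le n^{1+o(1)}$ proposed in \cite[Conjecture 4.1]{Pratt}. Our proof depends on differentiation, and we claim nothing about $\Z_n$.
\end{remark}

\section{$\vd(G)$ and its applications}\label{sec:app}

We now show that Theorem~\ref{thm:vd} is sharp for reductive groups, even among TPP triples. The model is an example of Cohn and Umans \cite{CU}: three $n$-dimensional subgroups of the Heisenberg group of dimension $2n+1$ have the TPP because a sum of real squares vanishes only trivially. Pfaff's normal form lets us reproduce this near the identity of any Lie group, with submanifolds in place of subgroups.

\begin{proposition}\label{prop:construct}
Let $G$ be a real Lie group of dimension $d$. Suppose that $\xi\in\fg^*$ is nonzero and that $B_\xi$ has rank $2k$ on $\ker\xi$. Then $G$ contains a TPP triple of submanifolds of dimensions $d-k-1$, $k$ and $k$.
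\end{proposition}
\begin{proof}
Consider the right-invariant $1$-form $\alpha=\ip{\xi}{\dd g\,g^{-1}}$. At the identity $\alpha=\xi$, and $\dd\alpha=B_\xi$ by (F2). By invariance, $\alpha\wedge(\dd\alpha)^k$ vanishes nowhere and $\alpha\wedge(\dd\alpha)^{k+1}$ vanishes everywhere. Under these conditions, Pfaff's theorem \cite[Chapter II, \S3]{EDS} gives local coordinates $(x,y,z,w)\in\R^k\times\R^k\times\R\times\R^{d-2k-1}$ in which
\[
\alpha=\varphi\cdot\Bigl(\dd z-\sum_j y_j\,\dd x_j\Bigr)
\]
for a nowhere vanishing function $\varphi$. We may center the coordinates at the identity, since a translation of $y$ is absorbed by adding a linear function of $x$ to $z$. Then $B_\xi=\varphi(1)\sum_j\dd x_j\wedge\dd y_j$ on $\ker\xi$. The form $\alpha$ restricts to zero on each of
\[
M_1=\{(x,0,0,w)\},\qquad M_2=\{(0,y,0,0)\},\qquad M_3=\{(x,x,|x|^2/2,0)\}.
\]
We claim that these have the TPP after intersecting with a small enough neighborhood of $1$.

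Fix a norm on $\fg$. Let $s,s'\in M_i$ and $X=\log(s's^{-1})$. We first show that, as $s,s'\to1$,
\begin{equation}\label{eq:cubic}
\ip{\xi}{X}=O(|X|^3),\qquad \operatorname{dist}(X,T_1M_i)=o(|X|).
\end{equation}
We may assume that $s\ne s'$. Let $\gamma:[-\delta,\delta]\to M_i$ run from $s$ to $s'$ along a unit-speed segment in the displayed parameters of $M_i$. The function $\tau\mapsto\log(\gamma(\tau)\gamma(-\tau)^{-1})$ is odd, and its third derivative is bounded uniformly in $s,s'$. So
\[
X=2\delta\,\gamma'(0)\gamma(0)^{-1}+O(\delta^3).
\]
The vector $\gamma'(0)\gamma(0)^{-1}$ lies in $\ker\xi$, because $\alpha$ vanishes on $M_i$. Its norm is bounded above and away from zero, and its distance from $T_1M_i$ tends to zero. This proves \eqref{eq:cubic}.

Suppose the claim fails. Then there is a sequence of solutions to $e^{X_1}e^{X_2}e^{X_3}=1$, where $X_i=\log(s_i's_i^{-1})$, the points $s_i,s_i'\in M_i$ tend to $1$, and $\varepsilon=\max_i|X_i|>0$. By the Baker--Campbell--Hausdorff formula,
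\[
X_1+X_2+X_3+\tfrac12[X_1,X_2]=O(\varepsilon^3).
\]
Applying $\xi$ and using \eqref{eq:cubic} gives $B_\xi(X_1,X_2)=O(\varepsilon^3)$. Along a subsequence, the vectors $X_i/\varepsilon$ converge to vectors $V_i\in T_1M_i$, not all zero, with
\[
V_1+V_2+V_3=0,\qquad B_\xi(V_1,V_2)=0 .
\]
The first equation forces $V_1=(c,0,0,0)$, $V_2=(0,c,0,0)$ and $V_3=(-c,-c,0,0)$ for some $c\in\R^k$. The second then reads $\varphi(1)|c|^2=0$. So all $V_i$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:reductive}, $\rho(\fg)=(d-r)/2$, and this is at least $1$ since $\fg$ is nonabelian. By \eqref{eq:tppvd} and Theorem~\ref{thm:vd}, a TPP triple has total dimension at most
\[
d+\rho(\fg)-1=\frac{3d-r}{2}-1 .
\]
Propositions~\ref{prop:reductive} and~\ref{prop:construct} give a triple attaining this. The largest value of the denominator in Definition~\ref{def:exp} is therefore
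\[
\frac{3d-r-2}{6}-\frac{d-r}{2}=\frac{r-1}{3}.\qedhere
\]
\end{proof}

The theorem also gives the optimal value of the \emph{Lie pseudo-exponent} $3d/\sum_i\dim M_i$ of \cite[Definition 6.1]{CU}. For $\SL_n(\R)$ it is $2+2/(3n-4)$, compared with the bound $2+2/n$ obtained there.

\begin{remark}\label{rem:general}
Restricting an alternating form to a hyperplane lowers its rank by at most $2$. So in an arbitrary nonabelian Lie group, the largest total dimension of a TPP triple is $d+\rho(\fg)-1$ or $d+\rho(\fg)-2$.

A nilpotent Lie algebra is its own Cartan subalgebra. Read literally, Definition~\ref{def:exp} thus assigns the exponent $2+1/n$ to the Heisenberg group of dimension $2n+1$, but only by treating its irreducible representations as one-dimensional. The orbit method suggests replacing $r$ by the index $d-2\rho(\fg)$, which equals $r$ for reductive groups. After this change the denominator is at most a third of the numerator, by Theorem~\ref{thm:vd}, so no Lie group at all has exponent below $3$.
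\end{remark}

\subsection{Algebraic constructions over finite fields}\label{sec:finite}

By a Chevalley group we mean a split, simply connected, simple algebraic group over $\Z$. Let $\mathbf G$ be a nonempty finite product of these, with a fixed closed embedding in an affine space $\mathbb A^N$. An STPP construction in $\mathbf G(\F_q)$ has \emph{complexity at most $D$} if it is indexed by $i\in\F_q^D$, with empty sets allowed, and each of
\[
\{(i,s):s\in S_i\},\quad\{(i,t):t\in T_i\},\quad\{(i,u):u\in U_i\}\ \subseteq\ \F_q^{D+N}
\]
is defined by a Boolean combination of at most $D$ polynomial equations of degree at most $D$ over $\F_q$. The STPP is required only of $\F_q$-points, and it may fail over $\overline{\F}_q$. Constructions that exploit anisotropic quadratic forms are therefore included, although they escape \cite[Theorem 4.7]{matrix}.

We use two facts about a nonprincipal ultraproduct $F$ of finite fields whose characteristics tend to infinity. First, $F$ has characteristic zero and is pseudo algebraically closed \cite{Ax}. Second, a pseudo algebraically closed field is existentially closed in each of its regular extensions \cite[Proposition 11.3.5]{FJ}. Since $F((t))$ is a regular extension of $F$, a universal sentence with parameters in $F$ that holds in $F$ also holds in $F((t))$.

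\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\nu=(3d-r)/2-1$, and suppose that the first assertion fails. Then for each $j$ there is a construction of complexity at most $D$, over a field $\F_{q_j}$ of characteristic at least $j$, for which
\[
Y_j=\{(i,s,t,u):s\in S_i,\ t\in T_i,\ u\in U_i\}
\]
has more than $jq_j^\nu$ elements. After passing to a subsequence, the defining formulas differ only in their coefficients. Let $F$ be a nonprincipal ultraproduct of these fields. The formulas then define sets $S_i,T_i,U_i$ over every extension of $F$, along with a constructible set $Y$ of quadruples. Containment in $\mathbf G$ and the STPP are universal sentences. They hold over $F$ by \L o\'s's theorem, and hence over $\K=F((t))$.

Let $Z$ be the Zariski closure of $Y(F)$. We claim that $\dim Z>\nu$. Indeed, having dimension at most $\nu$ is a first-order condition on the coefficients of a system of equations of given number and degree. So if $\dim Z\le\nu$, then infinitely many $Y_j$ lie in varieties of dimension at most $\nu$ cut out by boundedly many equations of bounded degree. Such varieties have $O(q_j^\nu)$ rational points \cite{LW}, a contradiction.

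The constructible set $Y\cap Z$ is dense in $Z$. It therefore contains a nonempty smooth open subset $Z^\circ$ of $Z$, defined over $F$, of pure dimension greater than $\nu$. Since $Y(F)$ is dense in $Z$, the set $Z^\circ$ has an $F$-point. So $Z^\circ(\K)$ is a nonempty analytic manifold of dimension greater than $\nu$. Discard the indices $i\in\K^D$ for which one of $S_i,T_i,U_i$ is empty. By Proposition~\ref{prop:stpp}, the map
\[
(i,s,t,u)\mapsto(s^{-1}t,\ t^{-1}u,\ u^{-1}s)
\]
makes $Z^\circ(\K)$ a trapezoid-free family in the Lie group $\mathbf G(\K)$. The Lie algebra of this group is defined over $\mathbb Q$, so its value of $\rho$ can be computed over $\R$ and equals $(d-r)/2\ge1$. Theorem~\ref{thm:vd} gives $\vd(\mathbf G(\K))\le\nu$, a contradiction. This proves the first assertion.

For the second, write $G=\mathbf G(\F_q)$ and $v_i=|S_i||T_i||U_i|$, and let $\kappa$ be the number of conjugacy classes of $G$. We have $|G|=\Theta(q^d)$, and $\kappa=O(q^r)$ by \cite[Theorem 1.1]{FG} applied to each factor. After increasing $p_0$, the first assertion therefore gives
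\[
\sum_iv_i\le|G|^{3/2}\kappa^{-1/2}.
\]
Omit the indices with $v_i=0$. By the injectivity in Proposition~\ref{prop:stpp}, each of $\sum|S_i||T_i|$, $\sum|T_i||U_i|$ and $\sum|U_i||S_i|$ is at most $|G|$. So $\sum v_i^{2/3}\le|G|$ by H\"older's inequality. For $\tau\in[2,3]$, H\"older's inequality again gives
\[
\sum_iv_i^{\tau/3}\le\Bigl(\sum_iv_i^{2/3}\Bigr)^{3-\tau}\Bigl(\sum_iv_i\Bigr)^{\tau-2}\le\kappa\Bigl(\frac{|G|}{\kappa}\Bigr)^{\tau/2}\le\sum_{j=1}^\kappa d_j^\tau .
\]
The last step uses convexity and $\sum_jd_j^2=|G|$. Thus \eqref{eq:cksu} holds with any $\tau\in[2,3]$ in place of $\omega$.
\end{proof}

Large characteristic is needed because (F1) and (F3) fail for inseparable maps. We do not know whether the conclusion fails with them.

\begin{question}
Does Theorem~\ref{thm:finite} hold for all sufficiently large $q$, regardless of the characteristic?
\end{question}

Our argument also does not reach arbitrary subsets of $\SL_n(\F_q)^\ell$. It shows that, for fixed $n$ and $\ell$, any constructions in these groups that prove $\omega<3$ must have complexity tending to infinity with the characteristic.

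\end{document}
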